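# Eigenvalue Matching for Hadamard Products of Low Rank

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Li's problem of comparing a Hadamard product $W\circ G$, where $W$ is unitary or nonsingular, with the best product $P\circ G$ over permutation matrices $P$. For unrestricted $G$, dimension-free comparisons exist only in norms equivalent to the Frobenius norm. The matrices $G$ of eigenvalue perturbation theory have rank at most two, and Zhang and Li asked whether this assumption restores the comparisons. We show that it does not in general, and that it does in the Schatten $p$-norm exactly when $1<p<\infty$. For $2\le p\le\infty$, the best constant in dimension $n$ has order $\min\{p,\log n\}$. We also settle the rank-one case left open by Romeo and Tilli, with constant one in every unitarily invariant norm. At rank three, the constant in the spectral norm grows polynomially.

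## 1 Introduction

We consider three inequalities for a matrix $G\in\mathbb C^{n\times n}$ and a unitarily invariant norm $\|\cdot\|$. Let $m(G)=\min_P\|P\circ G\|$, where $P$ ranges over permutation matrices and $\circ$ is the entrywise product. The inequalities are

$$m(G)\le K\,\|Q\circ G\|\qquad\text{for all unitary }Q,\tag{I}$$

$$m(G)\le K\,\|W^{-1}\|_\infty\,\|W\circ G\|\qquad\text{for all nonsingular }W,\tag{II}$$

$$m(G)\le K\,\big(\|W\circ G\|\,\|W^{-1}\circ G^{\mathsf T}\|\big)^{1/2}\qquad\text{for all nonsingular }W.\tag{III}$$

Here $\|\cdot\|_\infty$ is the spectral norm. Li [9] introduced these problems as a common framework for eigenvalue perturbation bounds, and conjectured that (II) and (III) hold with $K$ independent of $n$ and $G$. For example, (I) with $G_{ij}=\lambda_i-\mu_j$, the Frobenius norm and $K=1$ is the Hoffman–Wielandt theorem [7].

The case of unrestricted $G$ is understood. All three inequalities hold with $K=1$ in the Frobenius norm [7, 9, 13]. They fail in every norm that is not uniformly equivalent to it [11]. However, the matrices $G$ that describe absolute, relative and chordal perturbations all have rank at most two. Zhang and Li [13, Sections 5 and 6] therefore asked whether (I)–(III) hold under the sole assumption $\operatorname{rank}G\le2$. They also record that (III) was left unresolved by Romeo and Tilli [11, Remark 3.1] even for rank one.

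We answer both questions. The table gives the order of the best constant $K$, and each entry applies to all three inequalities.

| Rank of $G$ | Norm | Best constant |
|---|---|---|
| $1$ | any unitarily invariant norm | $1$ |
| $2$ | trace norm | between $\sqrt{\log n}$ and $\log^2n$ |
| $2$ | Schatten $p$, $1<p<2$ | bounded in $n$ |
| $2$ | Schatten $p$, $2\le p\le\infty$ | $\Theta(\min\{p,\log n\})$ |
| $3$ | spectral norm | $\Omega(n^{1/6})$ |

In the first row, the new case is (III). The upper bounds for rank two combine assignment duality with a Schur multiplier estimate that does not depend on row and column scalings of $G$. The lower bounds use real orthogonal matrices, so one construction serves for all three inequalities.

## 2 Preliminaries

**Notation.** The singular values of $Y$ are $s_1(Y)\ge s_2(Y)\ge\cdots$. Their $\ell_p$ norm is the Schatten norm $\|Y\|_p$, and $S_p$ is the corresponding space. Thus $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the trace, Frobenius and spectral norms. We write $Y_{I,J}$ for a submatrix, $X\oslash H$ for an entrywise quotient, and $|v|$ for the Euclidean norm of a vector. The letters $c,C$ denote positive absolute constants that may change between lines. We use standard facts on singular values and majorization from [1].

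**Our problem.** Let $m_p(G)=\min_P\|P\circ G\|_p$. We write $K(p,r,n)$ for the best constant in any one of (I)–(III), taken over $n\times n$ matrices of rank at most $r$, in the norm $\|\cdot\|_p$. Every statement about $K(p,r,n)$ holds for each of the three choices. Taking $G$ to be the all-ones matrix and $W=I$ shows $K(p,r,n)\ge1$.

**Normal form.** We say that a possibly rectangular matrix $G$ is in *normal form* if

$$G_{ij}=x_iy_j(\lambda_i-\mu_j)\ne0\qquad\text{for all }i,j,$$

with complex $x_i,y_j,\lambda_i,\mu_j$. A matrix of rank at most two can be written as $G_{ij}=a_id_j-c_ib_j$. After an arbitrarily small perturbation, all $c_i$, $d_j$ and $G_{ij}$ are nonzero. This gives the normal form with $x_i=c_i$, $y_j=d_j$, $\lambda_i=a_i/c_i$ and $\mu_j=b_j/d_j$. Both sides of (I)–(III) are continuous in $G$, so it suffices to prove upper bounds in normal form.

**A multiplier theorem.** We use the following result of Conde-Alonso, González-Pérez, Parcet and Tablate, in dimension two. Put $\kappa_p=p^2/(p-1)$.

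**Fact 1** ([5, Theorem A]). *Let $1<p<\infty$, and let $M(\lambda,\mu)$ be a $C^2$ function on $\{(\lambda,\mu)\in\mathbb R^2\times\mathbb R^2:\lambda\ne\mu\}$. Suppose that*

$$|\lambda-\mu|^{|\gamma|}\big(|\partial_\lambda^\gamma M|+|\partial_\mu^\gamma M|\big)\le B\qquad\text{for all }|\gamma|\le2.$$

*Then multiplication of integral kernels by $M$ has norm at most $C\kappa_pB$ on $S_p(L^2(\mathbb R^2))$.*

## 3 Upper bound

Our argument for rank two has three steps. **Step 1** recovers $W$ from $W\circ G$ on any block where the entries of $G$ are large. **Step 2** bounds $m_p(G)^p$ by an integral of singular values over a one-parameter family of blocks. **Step 3** estimates this integral.

### 3.1 Intuition of the proof

**Warm-up: a single block.** Suppose that every permutation meets an entry of $G$ of modulus at least one. By Hall's theorem, such entries fill a block $I\times J$ with $|I|+|J|>n$. A unitary matrix has spectral norm one on a block of this size. Hence $Q\circ G$ cannot be small unless entrywise division by $G$ has large norm on the block. In normal form, we can express this division through imaginary powers of $|G_{ij}|$. The weights $x_i$ and $y_j$ then become diagonal unitaries and disappear.

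**From one block to many.** For finite $p$, one block does not capture the cost of a matching. The dual solution of the assignment problem supplies a block for each real $t$. We must add their contributions without losing a factor for each scale in the entries of $G$. This leads to the following bound.

**Theorem 1.** *For all $n\ge1$,*

$$K(p,2,n)\le\begin{cases}C\min\{p,\log(en)\},&2\le p\le\infty,\\[2pt] C\,(p-1)^{-2}(2-p)^{-1},&1<p<2,\\[2pt] C\log^2(en),&p=1.\end{cases}$$

The factor $(2-p)^{-1}$ comes from a geometric sum in Step 3, and we have not optimized it. In rank one there is no loss.

**Theorem 2.** *If $\operatorname{rank}G\le1$, then for every unitarily invariant norm,*

$$\min_{W\text{ nonsingular}}\|W\circ G\|\,\|W^{-1}\circ G^{\mathsf T}\|=m(G)^2.$$

### 3.2 Analysis

#### 3.2.1 Step 1. Dividing by a rank-two matrix

For $G$ in normal form and $\xi\in\mathbb R$, let $\Omega_\xi$ be the matrix with entries $|G_{ij}|^{1+\mathrm i\xi}/G_{ij}$.

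**Lemma 1.** *For $1<p<\infty$ and every matrix $X$ of the same shape as $G$,*

$$\|\Omega_\xi\circ X\|_p\le C\kappa_p(1+|\xi|)^2\|X\|_p.$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$, and set $M(\lambda,\mu)=|\lambda-\mu|^{1+\mathrm i\xi}/(\lambda-\mu)$. The $(i,j)$ entry of $\Omega_\xi$ is $M(\lambda_i,\mu_j)$ times a unimodular row factor and a unimodular column factor. These factors do not change singular values. Differentiation shows that $M$ satisfies Fact 1 with $B=C(1+|\xi|)^2$.

To pass to finite matrices, choose pairwise disjoint discs $D_i$ within distance $\varepsilon$ of $\lambda_i$, and pairwise disjoint discs $D'_j$ within distance $\varepsilon$ of $\mu_j$. Let $U$ and $V$ be the isometries that send the standard basis vectors to the normalized indicators of these discs. Apply the multiplier to $UXV^*$ and compress by $U^*$ and $V$. This multiplies $X_{ij}$ by the average of $M$ over $D_i\times D'_j$. Since $\lambda_i\ne\mu_j$, the average tends to $M(\lambda_i,\mu_j)$ as $\varepsilon\to0$. ∎

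Fix a Schwartz function that equals $e^{-s}$ for $s\ge0$, and write it as $\int e^{\mathrm i\xi s}g(\xi)\,d\xi$. The function $g$ is also Schwartz. Substituting $s=\log(|G_{ij}|/\tau)$ gives

$$\frac1{G_{ij}}=\frac1\tau\int_{\mathbb R}\tau^{-\mathrm i\xi}\,(\Omega_\xi)_{ij}\,g(\xi)\,d\xi\qquad\text{whenever }|G_{ij}|\ge\tau>0.\tag{1}$$

**Lemma 2.** *Let $H$ be in normal form, with $|H_{ij}|\ge1$ for all $i,j$. Then $\|Y\|_p\le C\kappa_p\|Y\circ H\|_p$ for all $Y$ and all $1<p<\infty$.*

*Proof.* Apply (1) to $H$ with $\tau=1$, multiply entrywise by $Y\circ H$, and use Lemma 1. The integral $\int(1+|\xi|)^2|g(\xi)|\,d\xi$ is an absolute constant. ∎

#### 3.2.2 Step 2. From matchings to blocks

Fix $1<p<\infty$ and an $n\times n$ matrix $G$ in normal form. By linear programming duality for the assignment problem, there are $\alpha,\beta\in\mathbb R^n$ with

$$\alpha_i-\beta_j\le|G_{ij}|^p\quad\text{for all }i,j,\qquad\sum_i\alpha_i-\sum_j\beta_j=m_p(G)^p.\tag{2}$$

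For $t\in\mathbb R$, define

$$I_t=\{i:\alpha_i>t\},\qquad J_t=\{j:\beta_j<t\},\qquad k_t=|I_t|+|J_t|-n,$$

and abbreviate $Y_{I_t,J_t}$ to $Y_t$. For almost every $t$, we have $k_t=\sum_i(\mathbf 1_{\alpha_i>t}-\mathbf 1_{\beta_i>t})$. Therefore

$$m_p(G)^p=\int_{\mathbb R}k_t\,dt.\tag{3}$$

We measure a block by $\Psi(Y)=\sum_l\psi(s_l(Y))$, with $\Psi=0$ for an empty block. For $p\ge2$ we take $\psi(s)=s^p$. For $1<p<2$ we take

$$\psi(s)=\begin{cases}s^2,&0\le s\le1,\\2s-1,&s\ge1.\end{cases}$$

In both cases $\psi$ is nonnegative and increasing, $\psi(1)=1$, and

$$\psi(s)\ge1+\max\{p,2\}\log s\qquad(s>0).\tag{4}$$

**Lemma 3.** *Let $W$ be nonsingular. For every $t$:*

*(i) if $\|W^{-1}\|_\infty=1$, then $k_t\le\Psi(W_t)$;*

*(ii) in all cases, $2k_t\le\Psi(W_t)+\Psi((W^{-\mathsf T})_t)$.*

*Proof.* We may assume $k=k_t\ge1$. Write $I=I_t$, $J=J_t$, $Y=W_{I,J}$ and $Z=(W^{-1})_{J,I}$. The subspace

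$$\mathcal L=\{v\in\mathbb C^J:Wv\in\mathbb C^I\}$$

has dimension at least $k$. For $v\in\mathcal L$, we have $Yv=Wv$ and $ZYv=v$.

Under the hypothesis of (i), $|Yv|\ge|v|$ on $\mathcal L$. Hence $s_k(Y)\ge1$, which proves (i).

For (ii), the matrix $ZY$ has eigenvalue one with multiplicity at least $k$. The product inequalities of Weyl and Horn give

$$1\le\prod_{l\le k}s_l(ZY)\le\prod_{l\le k}s_l(Z)s_l(Y).$$

Summing (4) over these $2k$ singular values gives $\Psi(Y)+\Psi(Z)\ge2k$. Finally, $Z^{\mathsf T}=(W^{-\mathsf T})_t$. ∎

#### 3.2.3 Step 3. Adding the blocks

**Proposition 1.** *For every $Y\in\mathbb C^{n\times n}$,*

$$\int_{\mathbb R}\Psi(Y_t)\,dt\le A_p^{\,p}\,\|Y\circ G\|_p^p,$$

*where $A_p=Cp$ for $p\ge2$, and $A_p=C(p-1)^{-2}(2-p)^{-1}$ for $1<p<2$.*

*Proof.* Put $X=Y\circ G$.

**Case 1: $p\ge2$.** For $i\in I_t$ and $j\in J_t$, let

$$w_{ij}(t)=(\alpha_i-t)(t-\beta_j)>0.$$

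By (2), $|G_{ij}|^p\ge(\alpha_i-t)+(t-\beta_j)\ge w_{ij}(t)^{1/2}$. Thus the block with entries $G_{ij}w_{ij}(t)^{-1/(2p)}$ has all entries of modulus at least one. It is in normal form, because $w_{ij}(t)$ is a row factor times a column factor.

For $0\le\operatorname{Re}z\le1$, define an operator $T_z$ from matrices to matrix-valued functions by

$$(T_zX)(t)_{ij}=\begin{cases}w_{ij}(t)^{-z/4}X_{ij},&\beta_j<t<\alpha_i,\\0,&\text{otherwise}.\end{cases}$$

Lemma 2 and $\kappa_p\le2p$ give

$$\|Y_t\|_p\le Cp\,\|(T_{2/p}X)(t)\|_p.\tag{5}$$

If $\operatorname{Re}z=0$, then $(T_zX)(t)$ is obtained from $X$ by multiplying on both sides by diagonal contractions. Hence $T_z:S_\infty\to L^\infty(\mathbb R;S_\infty)$ has norm at most one. If $\operatorname{Re}z=1$, then

$$\int\|(T_zX)(t)\|_2^2\,dt=\sum_{\alpha_i>\beta_j}|X_{ij}|^2\int_{\beta_j}^{\alpha_i}\frac{dt}{\sqrt{(\alpha_i-t)(t-\beta_j)}}\le\pi\|X\|_2^2.$$

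First restrict $t$ to a compact set that avoids all $\alpha_i$ and $\beta_j$. The family $T_z$ is then analytic and bounded on the strip, so Stein's interpolation theorem [12] applies at $z=2/p$. Exhausting the line by such sets, up to finitely many points, yields

$$\int\|(T_{2/p}X)(t)\|_p^p\,dt\le\pi\|X\|_p^p.$$

Together with (5), this proves Case 1.

**Case 2: $1<p<2$.** We begin with two elementary estimates. The first is

$$\Psi(A+B)\le2\|A\|_1+\|B\|_2^2.\tag{6}$$

To see this, let $U$ have the singular vectors of $A+B$ and the singular values $\min\{s_l(A+B),1\}$. Then $\Psi(A+B)=2\operatorname{Re}\operatorname{tr}(U^*(A+B))-\|U\|_2^2$. Now use $\|U\|_\infty\le1$ for the term involving $A$, and complete the square for the term involving $B$.

The second concerns a matrix $E$ with $E_{ij}=0$ whenever $\alpha_i-\beta_j>\ell$, where $\ell>0$. It states that

$$\int\|E_t\|_1\,dt\le\ell\,\|E\|_1.\tag{7}$$

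Let $P_t$ and $R_t$ be the coordinate projections onto $\{i:t<\alpha_i<t+\ell\}$ and $\{j:t-\ell<\beta_j<t\}$. The support condition gives $\|E_t\|_1=\|P_tER_t\|_1$. For unit vectors $u$ and $v$, Cauchy–Schwarz gives $\int|P_tu|\,|R_tv|\,dt\le\ell$. Summing over a singular value decomposition of $E$ proves (7).

*Splitting by scale.* Fix a smooth $\varphi:\mathbb R\to[0,1]$, supported in $[1,4]$, with $\sum_{k\in\mathbb Z}\varphi(2^{-k}s)=1$ for $s>0$. Put

$$(\Phi_k)_{ij}=\varphi\big(2^{-k}(\alpha_i-\beta_j)\big),\qquad\tau_k=2^{k/p}.$$

Only finitely many $\Phi_k$ are nonzero, and each position lies in the support of at most two of them. Fourier inversion writes $\Phi_k$ as an integral of rank-one unimodular matrices against a fixed integrable function. Hence $\|\Phi_k\circ E\|_1\le C\|E\|_1$ for all $E$.

By (2), $|G_{ij}|\ge\tau_k$ on the support of $\Phi_k$. Setting $X_\xi=\Omega_\xi\circ X$, we obtain from (1) that

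$$\Phi_k\circ Y=\tau_k^{-1}\int\tau_k^{-\mathrm i\xi}\,(\Phi_k\circ X_\xi)\,g(\xi)\,d\xi.\tag{8}$$

Split the singular value decomposition of $X_\xi$ as $X_\xi^{>k}+X_\xi^{\le k}$, according to whether a singular value exceeds $\tau_k$. Let $A^k$ and $B^k$ be the right side of (8) with $X_\xi$ replaced by $X_\xi^{>k}$ and $X_\xi^{\le k}$, respectively. Put $B=\sum_kB^k$. Every position in $I_t\times J_t$ has $\alpha_i>\beta_j$, so

$$Y_t=\sum_k(A^k)_t+B_t.$$

*Large singular values.* Apply (7) with $\ell=4\cdot2^k=4\tau_k^p$. This gives

$$\sum_k\int\|(A^k)_t\|_1\,dt\le C\int\sum_k\tau_k^{p-1}\|X_\xi^{>k}\|_1\,|g(\xi)|\,d\xi\le\frac C{p-1}\int\|X_\xi\|_p^p\,|g(\xi)|\,d\xi.$$

In the last step we used, for each singular value $s$, the geometric sum $\sum_{k:\tau_k<s}\tau_k^{p-1}s\le Cs^p/(p-1)$.

*Small singular values.* The position $(i,j)$ belongs to $I_t\times J_t$ for a set of $t$ of length $(\alpha_i-\beta_j)_+$. The bounded overlap of the supports therefore gives

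$$\int\|B_t\|_2^2\,dt\le8\sum_k2^k\|B^k\|_2^2.$$

By Cauchy–Schwarz in $\xi$, the right side is at most

$$C\int\sum_k\tau_k^{p-2}\|X_\xi^{\le k}\|_2^2\,|g(\xi)|\,d\xi\le\frac C{2-p}\int\|X_\xi\|_p^p\,|g(\xi)|\,d\xi.$$

Here we used $\sum_{k:\tau_k\ge s}\tau_k^{p-2}s^2\le Cs^p/(2-p)$.

Combining the two estimates with (6) and Lemma 1, we obtain

$$\int\Psi(Y_t)\,dt\le\frac{C\kappa_p^{\,p}}{(p-1)(2-p)}\,\|X\|_p^p.$$

Since $\kappa_p\le4/(p-1)$, taking $p$-th roots completes Case 2. ∎

#### 3.2.4 Proof of Theorem 1

Let $1<p<\infty$. For (II), rescale $W$ so that $\|W^{-1}\|_\infty=1$. Equation (3), Lemma 3(i) and Proposition 1 give $m_p(G)\le A_p\|W\circ G\|_p$. Inequality (I) is a special case.

For (III), note that $W^{-\mathsf T}\circ G$ is the transpose of $W^{-1}\circ G^{\mathsf T}$. Using Lemma 3(ii) instead, we get

$$2\,m_p(G)^p\le A_p^{\,p}\big(\|W\circ G\|_p^p+\|W^{-1}\circ G^{\mathsf T}\|_p^p\big).$$

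Both norms on the right are positive, because $G$ has no zero entry. Rescaling $W$ to make them equal gives (III) with $K=A_p$. Thus $K(p,2,n)\le A_p$.

For $2\le q\le p\le\infty$, we have $m_p(G)\le m_q(G)$ and $\|X\|_q\le n^{1/q}\|X\|_p$. Hence $K(p,2,n)\le n^{1/q}A_q$. When $p\ge2\log(en)$, the choice $q=2\log(en)$ gives $K(p,2,n)\le C\log(en)$.

Finally, let $q=1+1/(2\log(en))$. Then $m_1(G)\le n^{1-1/q}m_q(G)\le Cm_q(G)$ and $\|X\|_q\le\|X\|_1$. Hence $K(1,2,n)\le CA_q\le C\log^2(en)$. ∎

### 3.3 Rank one: proof of Theorem 2

An optimal permutation attains the value $m(G)^2$, so only the lower bound needs proof. Write $G=xy^{\mathsf T}$, and let $D_x$ and $D_y$ be the corresponding diagonal matrices. Then

$$A:=W\circ G=D_xWD_y,\qquad B:=W^{-1}\circ G^{\mathsf T}=D_yW^{-1}D_x.$$

By unitary invariance, reordering and continuity, we may assume

$$x_1\ge\dots\ge x_n>0,\qquad0<y_1\le\dots\le y_n.$$

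By continuity in $W$, we may also assume $W=UL$, with $U$ upper triangular and $L$ lower triangular.

Fix $S=\{i_1<\dots<i_k\}$, and write $x_S=\prod_{i\in S}x_i$ and $y_S=\prod_{i\in S}y_i$. Let matrices act on $\bigwedge^k\mathbb C^n$ by their exterior powers. Define

$$\omega=Ue_{i_1}\wedge\dots\wedge Ue_{i_k},\qquad\eta=L^{-1}e_{i_1}\wedge\dots\wedge L^{-1}e_{i_k},$$

so that $W\eta=\omega$.

By triangularity, $\omega$ is supported on index sets $\{i'_1<\dots<i'_k\}$ with $i'_l\le i_l$ for all $l$. Similarly, $\eta$ is supported on those with $i'_l\ge i_l$ for all $l$. Consequently,

$$|D_x\omega|\ge x_S|\omega|,\quad|D_x^{-1}\omega|\le\frac{|\omega|}{x_S},\quad|D_y\eta|\ge y_S|\eta|,\quad|D_y^{-1}\eta|\le\frac{|\eta|}{y_S}.$$

Now $A$ maps $D_y^{-1}\eta$ to $D_x\omega$, and $B$ maps $D_x^{-1}\omega$ to $D_y\eta$. The spectral norm of the $k$-th exterior power is the product of the $k$ largest singular values. Therefore

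$$\prod_{l\le k}s_l(A)s_l(B)\ge\frac{|D_x\omega|}{|D_y^{-1}\eta|}\cdot\frac{|D_y\eta|}{|D_x^{-1}\omega|}\ge(x_Sy_S)^2.$$

Since $S$ is arbitrary, $(x_iy_i)_i$ is weakly log-majorized, and hence weakly majorized, by $(\sqrt{s_l(A)s_l(B)})_l$. For every $\theta>0$, the latter sequence is at most $\frac12(\theta s_l(A)+\theta^{-1}s_l(B))_l$. It follows that

$$m(G)\le\|D_xD_y\|\le\tfrac12\big(\theta\|A\|+\theta^{-1}\|B\|\big).$$

Minimizing over $\theta$ proves the theorem. ∎

## 4 Lower bound

We next show that both endpoints must be excluded, and that the first bound in Theorem 1 has the correct order.

**Theorem 3.** *For all $n\ge1$:*

*(a) $K(p,2,n)\ge c\min\{p,\log(en)\}$ for $2\le p\le\infty$;*

*(b) $K(1,2,n)\ge\sqrt{\lfloor\log_2n\rfloor/2}$;*

*(c) $K(\infty,3,n)\ge c\,n^{1/6}$.*

**Corollary 1.** *In the Schatten $p$-norm, each of (I)–(III) holds for all matrices of rank at most two, with a dimension-free constant, if and only if $1<p<\infty$.*

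### 4.1 Roadmap

All examples consist of a real $G$ and a real orthogonal $Q$. In that case $Q^{-1}\circ G^{\mathsf T}=(Q\circ G)^{\mathsf T}$, so the right sides of (I)–(III) coincide. It suffices to make $m_p(G)/\|Q\circ G\|_p$ large.

For (a) and (c), we place a bad Schur multiplier in a block that every permutation must meet, and then complete a contraction on this block to an orthogonal matrix. For (b), we instead use orthogonal Cauchy matrices that approximate Haar vectors. Their rows are spread over $\log n$ different scales, while $Q\circ G$ has rank one.

### 4.2 Analysis

#### 4.2.1 Step 1. Completing a block

**Lemma 4.** *Let $H$ and $X\ne0$ be real $m\times m$ matrices, with $\operatorname{rank}H\le r$ and $|H_{ij}|\ge1$ for all $i,j$. If $n\ge2m-1$, then*

$$K(p,r,n)\ge\frac{\|X\oslash H\|_\infty}{\|X\|_p}.$$

*Proof.* Let $Y=(X\oslash H)/\|X\oslash H\|_\infty$. Extend $Y$ to $n-m+1$ rows by adding zero rows. Extend $H$ to the same size by repeating its last row. Let $G$ be the $n\times n$ matrix with this extension of $H$ in its upper left corner and zeros elsewhere. Then $\operatorname{rank}G\le r$.

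Only $m-1$ rows lie outside the block. Every permutation therefore matches one of the first $m$ columns to a row of the block, and $m_p(G)\ge1$.

Since $\|Y\|_\infty=1$, the matrix $I-Y^{\mathsf T}Y$ is positive semidefinite and has rank at most $m-1$. Write it as $Z^{\mathsf T}Z$, where $Z$ has $m-1$ rows. Stacking $Y$ above $Z$ gives $m$ orthonormal columns in $\mathbb R^n$. Complete them to an orthogonal matrix $Q$. Then

$$\|Q\circ G\|_p=\|Y\circ H\|_p=\frac{\|X\|_p}{\|X\oslash H\|_\infty}.\qquad∎$$

#### 4.2.2 Step 2. Proof of Theorem 3(a) and (c)

**Rank two.** For $m\ge2$ and $T>1$, take

$$H_{ij}=1+T^{i-j},\qquad X_{ij}=\begin{cases}1/(j-i),&i\ne j,\\0,&i=j.\end{cases}$$

The matrix $H$ has rank at most two. Hilbert's inequality gives $\|X\|_p\le\pi m^{1/p}$. As $T\to\infty$, the quotient $X\oslash H$ converges to the strictly upper triangular part of $X$. Testing this limit on the all-ones vector shows that its spectral norm is at least

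$$\frac1m\sum_{d=1}^{m-1}\frac{m-d}d\ge\log m-1.$$

By Lemma 4,

$$K(p,2,n)\ge\frac{\log m-1}{\pi m^{1/p}}\qquad\text{whenever }2\le m\le\frac{n+1}2.$$

Choose $m=\lfloor\min\{e^p,(n+1)/2\}\rfloor$, and use $K\ge1$ when this number is small. This proves (a).

**Rank three.** Let $m=2k^3$. Index the rows by points $(x,y)$ and the columns by pairs $(a,b)$, both ranging over $\{1,\dots,k\}\times\{1,\dots,2k^2\}$. Let $N$ be the incidence matrix of the relation $y=ax+b$.

Each row and column of $N$ has at most $k$ ones. The total number $E$ of ones is at least $k^4$, since every line with $b\le k^2$ contains $k$ of the points. Two distinct lines share at most one point, so counting closed walks of length four gives $\|N\|_4^4\le2kE$. By Hölder's inequality,

$$\|N\|_1\ge\frac{\|N\|_2^3}{\|N\|_4^2}\ge\frac E{\sqrt{2k}}\ge\frac{k^{7/2}}{\sqrt2}.$$

Choose an orthogonal $X$ with $\operatorname{tr}(N^{\mathsf T}X)=\|N\|_1$. Testing on the all-ones vector gives

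$$\|N\circ X\|_\infty\ge\frac{\|N\|_1}m\ge\sqrt{k/8}.$$

For $T\ge2$, the matrix $H$ with entries $1+T(y-ax-b)$ has rank at most three, and all its entries have modulus at least one. Moreover, $X\oslash H\to N\circ X$ as $T\to\infty$. Lemma 4 gives $K(\infty,3,n)\ge\sqrt{k/8}$ whenever $n\ge4k^3-1$. Together with $K\ge1$, this proves (c). ∎

#### 4.2.3 Step 3. Proof of Theorem 3(b)

**An orthogonal Cauchy matrix.** Let $\mu_1,\dots,\mu_n$ be distinct real numbers, and set $F(z)=\sum_j(z-\mu_j)^{-1}$. The function $F$ has $n-1$ real zeros $\lambda_i$, one in each gap between consecutive points. For distinct zeros $\lambda$ and $\lambda'$,

$$\sum_j\frac1{(\lambda-\mu_j)(\lambda'-\mu_j)}=\frac{F(\lambda')-F(\lambda)}{\lambda-\lambda'}=0.$$

The vectors $((\lambda_i-\mu_j)^{-1})_j$ are thus orthogonal to each other. They are also orthogonal to the all-ones vector, because $F(\lambda_i)=0$. Normalize these $n$ vectors and use them as the rows of an orthogonal matrix $Q$.

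Define

$$u_i=\frac1{\max_j|Q_{ij}|},\qquad G_{ij}=\frac{u_i}{Q_{ij}}.$$

Each row of $G$ is an affine function of $\mu_j$, so $\operatorname{rank}G\le2$. Since $|G_{ij}|\ge u_i^2$, we have $m_1(G)\ge|u|^2$. On the other hand, $Q\circ G=u\mathbf 1^{\mathsf T}$ has trace norm $|u|\sqrt n$. Therefore

$$K(1,2,n)\ge|u|/\sqrt n.\tag{9}$$

**Choosing the points.** Let $L=\lfloor\log_2n\rfloor$ and let $\delta>0$ be small. For a sign string $w\in\{-1,1\}^l$ with $0\le l\le L$, put $c_w=\sum_{h\le l}w_h\delta^h$. Take as the $\mu_j$ the $2^L$ points $c_w$ with $w$ of length $L$, together with $n-2^L$ fixed distinct points in $[1,2]$.

Fix a string $w$ of length $l<L$. The $2^{L-l}$ points whose strings extend $w$ lie at $c_w\pm\delta^{l+1}+O(\delta^{l+2})$, with half on each side. All other points are at distance at least $\delta^l/2$ from $c_w$. Hence, uniformly for $|\zeta|\le1/2$,

$$\delta^{l+1}F(c_w+\delta^{l+1}\zeta)\longrightarrow2^{L-l-1}\left(\frac1{\zeta-1}+\frac1{\zeta+1}\right)\qquad(\delta\to0).$$

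The limit changes sign at $\zeta=0$, so $F$ has a zero at $c_w+o(\delta^{l+1})$. The corresponding row of $Q$ converges to a vector with entries $\pm2^{-(L-l)/2}$ on the extensions of $w$ and zeros elsewhere. Its value of $u_i^2$ tends to $2^{L-l}$.

Different strings give different limits, and therefore different rows when $\delta$ is small. There are $2^l$ strings of length $l$, so

$$\liminf_{\delta\to0}|u|^2\ge\sum_{l=0}^{L-1}2^l\,2^{L-l}=L\,2^L\ge\frac{Ln}2.$$

Substitution in (9) proves (b). ∎

## 5 Related work and comparison

The closest works are those of Romeo and Tilli [11] and Zhang and Li [13]. Romeo and Tilli obtained the obstruction for unrestricted $G$. For rank one, they proved (II), and also (III) restricted to unitary matrices, with constant one. Theorem 2 removes the unitary restriction. Zhang and Li proved (III) in the Frobenius norm by a block argument, and Lemma 3(ii) uses their observation that $W_{I,J}(W^{-1})_{J,I}$ has eigenvalue one with multiplicity at least $|I|+|J|-n$.

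Earlier rank-two results outside the Frobenius norm impose additional structure on $G$; see the survey in [13, Section 5]. For $G_{ij}=\lambda_i-\mu_j$, inequality (II) holds in every unitarily invariant norm when the points are real or lie on the unit circle [2]. For arbitrary complex points, (I) holds in the spectral norm [3]. Theorem 1 allows complex points, arbitrary weights and nonsingular $W$ together. Theorem 3 shows that weights destroy the endpoint bounds even when the points are real.

Several techniques are borrowed. The passage from Hall's theorem to a block estimate is used in [3]. The representation (1) follows the imaginary-power method of Potapov and Sukochev [10], and the splitting of singular values at a scale-dependent level is in the style of Cwikel [6]. The logarithmic growth of triangular truncation is classical [8]. The incidence grid in Theorem 3(c) is Elekes's construction, and the use of second and fourth moments there is related to the trace bound of Chazelle and Lvov [4].

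### 5.1 A consequence for eigenvalue perturbation

Our upper bound gives a single constant for all row and column weights.

**Corollary 2.** *Let $A=S\operatorname{diag}(\lambda_i)S^{-1}$ and $B=T\operatorname{diag}(\mu_j)T^{-1}$. Let $f$ and $h$ be arbitrary complex functions on their respective spectra, and let $1<p<\infty$. There is a permutation $\pi$ such that*

$$\Big(\sum_i\big|f(\lambda_i)(\lambda_i-\mu_{\pi(i)})h(\mu_{\pi(i)})\big|^p\Big)^{1/p}\le A_p\operatorname{cond}(S)\operatorname{cond}(T)\,\|f(A)(A-B)h(B)\|_p,$$

*where $\operatorname{cond}(S)=\|S\|_\infty\|S^{-1}\|_\infty$.*

*Proof.* Put $W=S^{-1}T$ and $G_{ij}=f(\lambda_i)(\lambda_i-\mu_j)h(\mu_j)$. Then $W\circ G=S^{-1}f(A)(A-B)h(B)T$. Apply (II) with $K=A_p$. ∎

For invertible $A$, the choice $f(z)=1/z$ and $h=1$ bounds relative errors. The choice $f(z)=h(z)=(1+|z|^2)^{-1/2}$ bounds chordal distances. When $f=h=1$ and the matrices are normal, the corollary is a Schatten-norm Hoffman–Wielandt inequality. We make no priority claim for that special case; the point here is uniformity in the weights.

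## 6 Conclusion

Li's inequalities hold with constant one at rank one and fail in general at rank two. Among Schatten norms, they survive at rank two exactly for $1<p<\infty$, and the loss in the spectral norm has order $\log n$. We have not determined the exact growth in the trace norm, which lies between $\sqrt{\log n}$ and $\log^2n$. We also leave open which unitarily invariant norms outside the Schatten family admit a dimension-free constant at rank two.

## References

[1] R. Bhatia. *Matrix Analysis*. Springer, 1997.

[2] R. Bhatia, C. Davis and F. Kittaneh. Some inequalities for commutators and an application to spectral variation. *Aequationes Math.* 41 (1991).

[3] R. Bhatia, C. Davis and A. McIntosh. Perturbation of spectral subspaces and solution of linear operator equations. *Linear Algebra Appl.* 52/53 (1983).

[4] B. Chazelle and A. Lvov. A trace bound for the hereditary discrepancy. *Discrete Comput. Geom.* 26 (2001).

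[5] J. M. Conde-Alonso, A. M. González-Pérez, J. Parcet and E. Tablate. Schur multipliers in Schatten–von Neumann classes. *Ann. of Math.* 198 (2023).

[6] M. Cwikel. Weak type estimates for singular values and the number of bound states of Schrödinger operators. *Ann. of Math.* 106 (1977).

[7] A. J. Hoffman and H. W. Wielandt. The variation of the spectrum of a normal matrix. *Duke Math. J.* 20 (1953).

[8] S. Kwapień and A. Pełczyński. The main triangle projection in matrix spaces and its applications. *Studia Math.* 34 (1970).

[9] R.-C. Li. Spectral variations and Hadamard products: some problems. *Linear Algebra Appl.* 278 (1998), 317–326.

[10] D. Potapov and F. Sukochev. Operator-Lipschitz functions in Schatten–von Neumann classes. *Acta Math.* 207 (2011).

[11] M. Romeo and P. Tilli. *Linear Algebra Appl.* 326 (2001), 161–172.

[12] E. M. Stein. Interpolation of linear operators. *Trans. Amer. Math. Soc.* 83 (1956).

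[13] L.-H. Zhang and R.-C. Li. On a conjecture related to eigenvalue perturbations. arXiv:2609.25552, 2026.
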